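\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A few arcs determine a Seifert surface]{A Seifert surface of an alternating link is determined by a few arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a prime non-split link with an alternating diagram of $n$ crossings. We give an elementary proof that, for $h\ge1$, at most $(8n+16h-6)^{10h}$ isotopy classes of incompressible surfaces of Euler characteristic $-h$ span $L$. This implies the polynomial bound of Hass, Thompson and Tsvietkova, and lowers its degree from quadratic to linear in the genus.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{spanning surface} for a link $L\subset S^3$ is a compact connected embedded surface with boundary $L$, and a \textit{Seifert surface} is an orientable one. We count incompressible spanning surfaces up to isotopy in the link exterior or, equivalently, up to isotopies of $S^3$ that preserve $L$ throughout. Suppose that $L$ is prime and non-split, and has an alternating diagram with $n$ crossings. Hass, Thompson and Tsvietkova \cite{HTT2} bounded the number of such surfaces of genus $g\ge1$ by $(4n)^{64g^2-48g}$. As in their proof, $g$ is defined by $\chi=1-2g$, so that it is the usual genus for a Seifert surface of a knot; for links see Remark~\ref{Links}. We give a simpler proof of their theorem, which yields the smaller bound $(8n+32g-22)^{20g-10}$. The surfaces need not be orientable or boundary-incompressible.

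Composite knots can have infinitely many Seifert surfaces of minimal genus \cite{Eisner}. For prime alternating links, a polynomial bound was first found for closed surfaces \cite{HTT1}. Purcell and Tsvietkova \cite{PT} later treated all boundary slopes, using chunk decompositions, again with degree quadratic in $\chi$. For hyperbolic links, Lackenby and Tsvietkova \cite{LT} obtained a bound of the form $(c_1n)^{c_2|\chi|}$, with unspecified constants, from stable minimal surfaces and thick triangulations.

The proof in \cite{HTT2} cuts the surface into polygons above and below the projection sphere and enumerates the polygons. Quadrilaterals contribute nothing to the Euler characteristic, and they require further work. Those without saddles are assembled into larger disks, using Menasco's theorem on tori \cite{Menasco} and a separate treatment of torus links. Those with saddles are controlled by a theorem of Menasco and Thistlethwaite \cite[Theorem 3]{MT}.

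We enumerate no polygons. Gluing all of them along a spanning tree gives a single disk, so the surface is determined by a neighborhood of the link and of the arcs left unglued. These arcs form just $2g$ paths, and we count the paths. This is done in Sections~4 and~5. It needs only rough bounds on the number of saddles and on the twisting of the surface about $L$, which we read off the diagram in Section~3. The one theorem on alternating links that the proof quotes is that a reduced alternating diagram of a prime link is a prime diagram.

Several ingredients are borrowed. Standard position and the innermost curve argument are due to Menasco and to Menasco and Thistlethwaite \cite{Menasco, MT}; see also \cite{AK}. The Euler characteristic formula \eqref{Euler} is in \cite{HTT2}, as is the use of irreducibility to ignore disks in the surface. Cutting a surface open by means of a spanning tree is classical, and small graphs are used to count immersed surfaces in \cite{Masters, KM}.

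\section{Standard position for spanning surfaces}

Our bounds increase with $n$, so we may take the alternating diagram $D$ to be reduced. It is a connected $4$-valent graph in a sphere $Q$, with $n\ge2$ crossings and $2n$ edges, and the four regions at each crossing are distinct. By \cite[Theorem 1]{Menasco}, $D$ is prime: a simple closed curve that crosses $D$ exactly twice has no crossings on one of its sides. Thus two regions share at most one edge. Moreover, if $d(T)$ denotes the number of edges with exactly one end in a set $T$ of crossings, then $d(T)$ is even and
\begin{equation}\label{Prime}
d(T)\ge4\quad\text{for every non-empty proper set $T$ of crossings.}
\end{equation}

Place $L$ in $Q$, except that at each crossing its strands run along the two hemispheres of a small ball, or \textit{bubble}. The vertical diameter of the bubble is a \textit{crossing arc}. Outside the bubbles, $Q$ separates an upper ball $B_+$ from a lower ball $B_-$. Write $S_\pm=\partial B_\pm$.

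Let $F$ be a spanning surface in general position with respect to the crossing arcs. Regarding the bubbles as thin neighborhoods of these arcs, we can put $F$ in \textit{standard position}, which means the following. The interior of $F$ is transverse to $S_\pm$ and meets each bubble in a stack of \textit{saddles}, one for each of its intersections with the crossing arc. A collar of $L$ in $F$ lies in $B_+$ along the overpasses and in $B_-$ along the underpasses. It changes sides at finitely many \textit{twist points}, at each of which one arc of $F\cap Q$ leaves $L$.

Since $D$ alternates, every edge carries a twist point. The twist points therefore cut $L$ into \textit{boundary arcs}, each of which lies inside an edge or passes through exactly one crossing. The arcs in which $F$ meets the regions are \textit{interior arcs}. They end at twist points and at corners of saddles.

The closures of the components of $F\cap\operatorname{int}B_\pm$ are the \textit{pieces} of $F$. Their boundary components are the \textit{upper} and \textit{lower curves}, which we draw in $Q$ by vertical projection. The upper curves are simple and disjoint, and so are the lower ones. Each interior arc lies on one curve of each kind. The four sides of a saddle at a crossing $x$ cross the four edges at $x$. The two sides that cross the understrand lie on upper curves, and the other two on lower curves. A curve with $\sigma$ saddle sides and $\beta$ boundary arcs has \textit{length} $w=\sigma+2\beta$.

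Let $s$ be the number of saddles, $m$ the number of twist points, and $\ell$ the number of curves lying in the interior of a region. From now on $F$ is incompressible, $\chi(F)=-h\le-1$, and $(s,m,\ell)$ is lexicographically least in the isotopy class of $F$.

\begin{lemma}\label{Position}
The curves of $F$ have the following properties.
\begin{enumerate}
\item\label{Disks} Every piece is a disk, and $\ell=0$.
\item\label{Across} If a boundary arc lies inside an edge, the interior arcs at its ends lie on opposite sides of that edge.
\item\label{Edge} A curve that crosses an edge at a saddle contains no other point of that edge, endpoints included.
\item\label{Bubble} Each curve runs across each bubble at most once.
\item\label{Turn} Let an interior arc start at a saddle at $x$. Suppose it ends at a saddle at $y$, or at an end of a boundary arc through the crossing $y$. Then each of the two curves containing the interior arc separates $x$ from $y$ or passes through $y$.
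\item\label{Four} Every curve has length at least $4$. A curve of length $4$ that passes through no crossing has either four saddle sides, or two boundary arcs on the same edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{Disks}) Otherwise an innermost curve in a region, or a compression of the pieces in $B_\pm$, gives a disk $E$ with $E\cap F=\partial E$. Then $\partial E$ bounds a disk in $F$, which can be isotoped to $E$ because $L$ is non-split. After $E$ is pushed off $Q$, this lowers $(s,m,\ell)$.

(\ref{Across}) Otherwise rotate the collar of the boundary arc through $Q$. This cancels two twist points and leaves $s$ unchanged.

(\ref{Edge}) Suppose an upper curve $\gamma$ crosses the edge $e$ at a saddle, which meets the crossing arc $c$ at $p$. Consider the path that runs down $c$ and then along $L$ following $e$. A second point of $\gamma$ on $e$ gives a point $q$ of this path: the center of another saddle, the top of $c$, or a point inside $e$ on a boundary arc. Join $p$ to $q$ by an arc $\delta\subset F$ through the piece bounded by $\gamma$. This piece is a properly embedded disk in $B_+$, so $\delta\cap B_+$ is unknotted. Hence $\delta$ and the subpath from $p$ to $q$ bound a disk whose interior misses $L$ and the crossing arcs. Slide $c$ across this disk, in the third case letting its lower end move along $L$ to $q$, and push it off $F$ along $\delta$. The intersection $p$ disappears and no new one appears. An ambient isotopy that preserves $L$ and returns $c$ to its place now lowers $s$. Lower curves are treated symmetrically.

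(\ref{Bubble}) The curves cross a hemisphere in parallel strands, with a strand of $L$ in the middle. Among pairs of strands belonging to a common curve, take a closest pair. A strand between them would belong to a curve that crosses the gap only once, contrary to the Jordan curve theorem. So the two strands are adjacent, which contradicts (\ref{Edge}).

(\ref{Turn}) Direct each edge from its overpass to its underpass. This orients the boundary of the region containing the arc. On arriving at either end of the arc, the upper curve turns against this orientation and the lower curve turns with it. At a twist point this holds because an upper boundary arc can reach a crossing only at an overpass, and a lower one only at an underpass. So each curve, traversed in one direction, turns left at one end of the arc and right at the other. By (\ref{Edge}), each of $x,y$ lies on the outer side of the corresponding turn, unless it is $y$ and lies on the curve.

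(\ref{Four}) Suppose a curve passes through no crossing. By (\ref{Across}), it can be perturbed to cross $D$ exactly $\sigma+\beta$ times, so $\sigma+\beta$ is even, and it is positive by (\ref{Disks}). If $\sigma+\beta=2$, then one edge is crossed twice, and (\ref{Edge}) forces $\sigma=0$. Both claims follow for such curves. Now suppose a curve of length at most $3$ passes through a crossing $y$. Its only boundary arc joins two different regions at $y$, so it must return across a common edge of these regions, at a saddle. The regions then have opposite checkerboard colors, so their unique common edge ends at $y$. This contradicts (\ref{Edge}).
\end{proof}

\section{Counting saddles and twist points}

Shrinking each saddle to a point makes $F$ a cell complex. It has $s+m$ vertices, $m$ boundary arcs, $2s+m/2$ interior arcs, and one face for each curve. The lengths of the curves add up to $4s+2m$, and therefore
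\begin{equation}\label{Euler}
\sum_{\text{curves}}(w-4)=4h .
\end{equation}
Call a curve \textit{short} if $w=4$ and \textit{long} if $w>4$.

\begin{lemma}\label{TwoLong}
At least two of the four curves at any saddle are long.
\end{lemma}

\begin{proof}
Let the saddle lie at $x$, with edges $e_1,\dots,e_4$ in cyclic order, and let $\gamma_i$ contain the side that crosses $e_i$. Let $T_i$ be the set of crossings in the closed disk that is bounded by $\gamma_i$ and misses $x$. By Lemma~\ref{Position}(\ref{Bubble}), the curves $\gamma_1,\gamma_3$ are disjoint, and each lies on the same side of the other as $x$. So $T_1\cap T_3=\emptyset$, and likewise $T_2\cap T_4=\emptyset$.

Suppose three of the curves are short, say $\gamma_2,\gamma_3,\gamma_4$. Any two consecutive curves share an interior arc starting at the saddle, and one of the two is short. By Lemma~\ref{Position}(\ref{Four}) this arc satisfies the hypothesis of Lemma~\ref{Position}(\ref{Turn}), so $T_i\cap T_{i+1}\ne\emptyset$ for all $i$ modulo $4$. See Figure~\ref{Sets}.

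\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\draw[dashed,rounded corners] (0.9,-2.3) rectangle (2.1,2.3);
\draw[dashed,rounded corners] (-2.1,-2.3) rectangle (-0.9,2.3);
\draw[dotted,thick,rounded corners] (-2.4,0.9) rectangle (2.4,2);
\draw[dotted,thick,rounded corners] (-2.4,-2) rectangle (2.4,-0.9);
\draw (0,-1.2)--(0,1.2) (0.13,0)--(1.4,0);
\draw[very thick] (-0.13,0)--(-1.4,0);
\foreach \y in {1.35,1.65,-1.35,-1.65} \draw[very thick] (-1.4,\y)--(-0.4,\y);
\node at (0.3,0.3) {$x$};
\node at (2.6,0) {$T_1$}; \node at (0,2.4) {$T_2$};
\node at (-2.6,0) {$T_3$}; \node at (0,-2.45) {$T_4$};
\end{tikzpicture}
\caption{The sets $T_i$, shown schematically, and five edges leaving $T_3$.}\label{Sets}
\end{figure}

Push a short $\gamma_i$ slightly out of its disk. It then crosses $D$ once at each saddle and at most three times near a boundary arc, so at most five times in all. Since $d$ is even, $d(T_i)\le4$ for $i=2,3,4$.

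The sets $T_2\cap T_3$ and $T_2-T_3\supset T_2\cap T_1$ are non-empty. If $k$ edges join them, then \eqref{Prime} gives
\[
8\le d(T_2\cap T_3)+d(T_2-T_3)=d(T_2)+2k\le 4+2k .
\]
So two edges with both ends in $T_2$ leave $T_3$. Similarly, two edges with both ends in $T_4$ leave $T_3$. Finally $e_3$ joins $x$ to $T_3$, by Lemma~\ref{Position}(\ref{Edge}). These five edges are distinct, contradicting $d(T_3)\le4$.
\end{proof}

\begin{lemma}\label{Saddles}
$s\le6h-4$.
\end{lemma}

\begin{proof}
A long curve has $\sigma\le3(w-4)$, since the case $\sigma=w=5$ is excluded by parity. Lemma~\ref{TwoLong} and \eqref{Euler} now give $2s\le12h$.

To gain the constant, suppose $s>0$. There are at least two upper curves with saddles, so at least two of them are innermost, having all the others on one side. An innermost one contains no interior arc between two saddles: by Lemma~\ref{Position}(\ref{Edge})--(\ref{Turn}), the upper curves across those saddles would lie on different sides of it. So it has $\beta\ge\sigma\ge1$, and $\beta\ge2$ because $w\ge4$. Thus $w-4\ge\sigma\ge1$, and $\sigma\le3(w-4)-2$. The same is true of two lower curves, and hence $2s\le12h-8$.
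\end{proof}

\begin{lemma}\label{Twists}
$m\le4n+16h$.
\end{lemma}

\begin{proof}
A long curve contains $2\beta\le4(w-4)$ twist points, so at most $16h$ twist points lie on long curves. At most $4n$ lie on short upper curves that pass through a crossing. We show that there are no others.

Let $p$ be a twist point on a short upper curve $\gamma$ that passes through no crossing. By Lemma~\ref{Position}(\ref{Four}), $\gamma$ has two boundary arcs on one edge. Number the twist points along this edge. Their interior arcs lie alternately on its two sides, so $\gamma$ consists of boundary arcs $[i,i+1]$ and $[j,j+1]$, with $j-i$ positive and even, an interior arc $\alpha$ from $i$ to $j$, and an interior arc $\alpha'$ from $i+1$ to $j+1$. Reversing the numbering if necessary, assume $p\in\alpha$.

The lower curve through $\alpha$ contains $[j-1,j]$ and the boundary arc preceding $i$. If it were short, an interior arc would join $j-1$ to the twist point preceding $i$ on $L$. But the interior arc at $j-1$ either equals $\alpha'$ or is trapped between $\alpha'$ and the edge, so it ends in $[i+1,j+1]$. Thus $p$ lies on a long curve.
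\end{proof}

\section{Cutting the surface to a disk}

We continue to regard the saddles as vertices of a cell structure on $F$.

\begin{lemma}\label{Paths}
There is a union $G$ of interior arcs such that $L\cup G$ is connected and $F-(L\cup G)$ is an open disk. It can be drawn as a sequence of $h+1$ paths, using each arc once. Each path starts on $L$ or at a saddle already drawn, passes through new saddles, and stops on reaching $L$ or a saddle already drawn.
\end{lemma}

\begin{proof}
Form the dual graph, with a vertex for each piece and an edge for each interior arc. Gluing the pieces along a spanning tree of this graph gives a disk. Let $G$ be the union of the other interior arcs. Then $F-(L\cup G)$ is the interior of the disk, and $L\cup G$ is connected, being the image of its boundary. Both properties survive the deletion from $G$ of a saddle of valence one together with its arc. So we may assume that every saddle of $G$ has valence at least two. Computing $\chi(F)$ from this cell structure with one face shows that $G$ has $h+1$ more arcs than saddles.

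As long as part of $G$ remains to be drawn, some undrawn arc starts on $L$ or at a drawn saddle. Follow it, and continue along an undrawn arc whenever a new saddle is reached. Each path drawn in this way has one more arc than it has new saddles, so there are $h+1$ paths.
\end{proof}

Fix an orientation of $L$. The \textit{sign} of a twist point records whether the collar passes there from $B_-$ to $B_+$ or the reverse. The \textit{pattern} of $G$ consists of the ordered list of its saddles in each bubble, the ordered list of its signed twist points on each edge, and the pairs of these that are joined by arcs of $G$ in each region.

Since $L\cup G$ is connected, $G$ cuts $L$ into segments, at whose ends the collar is horizontal. The \textit{twisting number} of a segment is the net number of half-turns that the collar makes about it, relative to the horizontal.

\begin{lemma}\label{Determine}
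The pattern of $G$ and the twisting numbers determine $F$ up to isotopy.
\end{lemma}

\begin{proof}
Suppose two surfaces have the same data. Disjoint arcs in a disk are determined up to isotopy by their endpoints, so an isotopy preserving $L$ and $S_\pm$ makes the two graphs coincide, together with their saddles. Both surfaces cross $Q$ transversally along the arcs of $G$, and they twist in the same sense at its twist points. So they can be made to agree near $G$. Their twisting numbers are equal, so they can also be made to agree near the rest of $L$.

What remains of the surfaces is a pair of disks with the same boundary in the exterior of $L\cup G$. The exterior of a connected graph in $S^3$ is irreducible, so these disks are isotopic relative to their boundary.
\end{proof}

\section{The number of spanning surfaces}

\begin{theorem}\label{Main}
Let $L$ be a prime non-split link with an alternating diagram of $n$ crossings, and let $h\ge1$. Up to isotopy, $L$ has at most
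\[
(8n+16h-6)^{10h}
\]
incompressible spanning surfaces of Euler characteristic $-h$. For $h=2g-1$, this number is at most $(4n)^{64g^2-48g}$.
\end{theorem}

\begin{proof}
We count the data in Lemma~\ref{Determine}. Build the pattern by drawing the paths of Lemma~\ref{Paths}, making one choice at the start of each path and one at the far end of each arc. By Lemma~\ref{Saddles}, the number of choices is at most $(h+1)+(s+h+1)\le8h-2$. Suppose that $v$ choices have been made, placing $a$ twist points and $b$ saddles, where $a+b\le v$.

To start a path, we pick one of $2n+a$ intervals on the edges, with a side and a sign, or else a corner of an old saddle. This gives at most $4(2n+a)+4b$ options.

To end an arc, note that its region is already known, and has at most $n$ edges and $n$ corners. We pick a new signed twist point, in at most $2(n+a)$ ways, or an old saddle, in at most $b$ ways, or a position for a new saddle and a corner by which to leave it, in at most $3(n+b)$ ways.

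In both cases there are at most $8n+4v$ options. By the inequality of arithmetic and geometric means, the number of patterns is at most
\[
\prod_{v=0}^{8h-3}(8n+4v)\le(8n+16h-6)^{8h-2}.
\]

The paths cut $L$ into at most $2h+2$ segments. Along a boundary arc the collar stays in one of the balls $B_\pm$, so it makes at most one net half-turn. By Lemma~\ref{Twists}, each twisting number has absolute value at most $4n+16h$. Its parity is fixed by the sides on which $G$ meets the ends of the segment. So it takes at most $4n+16h+1\le8n+16h-6$ values, and the first bound follows.

Finally, $n\ge2$ gives $8n+16h-6\le(8n+10)h\le(13n)^h$ and $(13n)^5\le(4n)^8$. The first bound is therefore at most $(4n)^{16h^2}$, and $16(2g-1)^2\le64g^2-48g$ for $g\ge1$.
\end{proof}

\begin{remark}\label{Links}
For a link with $\mu$ components, a Seifert surface with $g_0$ handles has $h=2g_0+\mu-2$. It is necessary to fix the Euler characteristic, as is done here and in the proof in \cite{HTT2}, because fixing $g_0$ alone gives no polynomial bound.

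To see this, take the pretzel link $P(2,\dots,2)$ with $\mu\ge3$ columns. It is prime, non-split and alternating, with $\mu$ components and $2\mu$ crossings. Up to overall reversal, it has $2^{\mu-1}-1$ orientations in which the two strands of some column are parallel. For each of them, Seifert's algorithm gives $\mu$ circles, and hence a surface with $\chi=-\mu$ and $g_0=1$. These surfaces are incompressible, since they have minimal genus \cite{Gabai} and the link bounds no disconnected surface without closed components \cite{AK}. No two are isotopic, since they induce different orientations on the link.
\end{remark}

\end{document}
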